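\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\mC}{\mathfrak{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hlambda}{\widehat{\lambda}}

\title{Random words, principal minors, one Gaussian integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The RSK shape of a long random word in $k$ letters converges locally to the
spectrum of a traceless GUE matrix. We give a short proof of this theorem of
Johansson, in the uniform form considered by Kuperberg. Schur orthogonality,
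applied to a highest weight vector, writes the probability of a shape as an
integral over $\SU(k)$. Taylor's theorem turns the integral into the Fourier
transform of a Gaussian. The proof has no alternating sum and no hook-length
formula, and it derives the GUE eigenvalue density along the way. The same
proof gives Kuperberg's extension to any non-trivial representation of a
compact simple Lie algebra, with a rate of convergence.
\end{abstract}

How unequal are the rows of the Young diagram of a long random word? Choose $N$
letters independently and uniformly from an alphabet of size $k$, and let
$\lambda$ be the shape that the Robinson--Schensted--Knuth (RSK) algorithm
assigns to them. Each row has length about $N/k$, with fluctuations of order
$\sqrt N$. The letter counts do the same, but their fluctuations are Gaussian,
whereas the rows repel each other like eigenvalues. Tracy and Widom \cite{TW}
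found the limit law of the first row and conjectured the joint law, and
Johansson \cite[Th.~1.6]{Johansson} confirmed their conjecture. (The limiting
density had appeared in work of Kerov on tensor powers; see \cite{Feigin} for
this history.)

\begin{theorem}[Johansson]\label{th:main}
Fix $k\ge2$. As $N\to\infty$, the RSK shape of a uniformly random word of
length $N$ in $k$ letters, centered and divided by $\sqrt N$, converges locally
to the ordered spectrum of a traceless $k\times k$ GUE matrix.
\end{theorem}

Here a traceless GUE matrix is a random traceless Hermitian matrix $M$ with
density proportional to $e^{-k\Tr M^2/2}$. Following Kuperberg
\cite{Kuperberg}, we take ``locally'' in the strong sense that the rescaled
probabilities of individual shapes approach the limiting density uniformly over
\emph{all} shapes. Corollary~\ref{co:main} is the exact statement, and
Theorem~\ref{th:general} is the extension to other Lie algebras and
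representations.

The known proofs are mainly of three kinds. Johansson starts from an exact
product formula, based on the Frobenius (or hook-length) formula, estimates it
by Stirling's approximation, and recognizes the GUE eigenvalue density. This is
quick once those three formulas are granted, but it does not extend to general
representations. The second kind of proof starts from the Weyl character
formula or the reflection principle. These express a multiplicity as a sum of
$k!$ signed terms which cancel to order $k(k-1)/2$, and the work lies in
controlling the cancellation. It can be done with an integral against the Weyl
denominator \cite{Biane,TZ}, or with a local limit theorem that survives
repeated differencing \cite[\S2]{Kuperberg}, \cite{Larsen}; see also
\cite{Feigin}. The third kind uses a non-commutative central limit theorem
\cite[\S1]{Kuperberg}, \cite{Kuperberg:tracial,CS}. It explains why there is a
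random matrix, but it does not give local convergence.

Our proof rests on the identity
\begin{equation}\label{e:idea}
P[\text{shape}=\lambda]=d_\lambda^2\int_{\SU(k)}
\Bigl(\frac{\Tr g}{k}\Bigr)^{N}\,
\prod_{a=1}^{k-1}\overline{\psi_a(g)}^{\,\lambda_a-\lambda_{a+1}}\,dg,
\end{equation}
where $d_\lambda$ is the dimension of the irreducible representation of shape
$\lambda$ and $\psi_a(g)$ is the upper left $a\times a$ minor of $g$. The
integrand is a product of large powers of fixed functions, as in the textbook
proof of the central limit theorem. Near the identity, the power of the trace
becomes a Gaussian and the powers of the minors become a plane wave. So the
integral is a Gaussian in $\lambda$, and all of the repulsion comes from the
factor $d_\lambda^2$ in front. Only the leading term of the integral is needed,
because there is no signed sum to cancel it.

Section~\ref{s:hw} proves the identity and Section~\ref{s:limit} takes the
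limit. We use Schur orthogonality, highest weight vectors, and the product
formula for $d_\lambda$, which the earlier local proofs also use. Apart from
that product formula, we do not use the Weyl character, denominator, or
integration formulas. Nor do we use the hook-length formula, Stirling's
approximation, any previous limit theorem, or the GUE eigenvalue density.

The ingredients have precedents. Biane \cite{Biane} proved that the
multiplicity of a highest weight of size $O(\sqrt N)$ is asymptotically
$d_\lambda$ times a Gaussian (see the restatement in \cite{TZ}), so in that
range the conclusion of Theorem~\ref{th:gauss} is his. Kuperberg
\cite[\S3]{Kuperberg} remarked that a high power of a character looks like a
Gaussian on the Lie algebra. Collins and \'Sniady \cite{CS} evaluate central
elements on a highest weight vector to get convergence of moments;
Lemma~\ref{l:wave} and Section~\ref{s:matrix} are exponentiated relatives of
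their argument. Keyl \cite{Keyl} used highest weight vectors and principal
minors to study large deviations in tensor powers. Franks and Walter \cite{FW}
used Laplace's method on the whole compact group to find exponential growth
rates of isotypic projections. The tilt that controls our tails is Cram\'er's
device. What we have not found elsewhere is the use of \eqref{e:idea} to prove
the local limit theorem.

\section{Highest weight vectors}\label{s:hw}

Let $G=\SU(k)$, with Haar probability measure $dg$, and let $V=\C^k$. By a
\emph{shape} we mean a non-increasing sequence $\lambda\in\Z^k$ with sum $N$;
it is convenient to allow negative parts. Its centered version $\hlambda$ has
parts $\lambda_a-N/k$. Let $V_\lambda$ be the irreducible representation of $G$
with highest weight $\hlambda$, let $d_\lambda$ be its dimension, and let
$f_\lambda$ be its multiplicity in $V^{\otimes N}$. We quote four textbook
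facts.

\begin{enumerate}
\item[(a)] The probability that a random word has shape $\lambda$ is
$p_\lambda=f_\lambda d_\lambda/k^N$ \cite[\S7.11 and \S A2]{Stanley}. (Both
sides vanish if $\lambda_k<0$.)

\item[(b)] If $v$ is a unit vector in an irreducible unitary representation of
dimension $d$, then the operator $d\int_G\overline{\langle v|g|v\rangle}\,g\,dg$
acts on that representation as the orthogonal projection onto $\C v$. It acts
as $0$ on every inequivalent irreducible representation. This is Schur
orthogonality \cite[\S II.4]{BtD}.

\item[(c)] A highest weight vector in a finite-dimensional representation
generates an irreducible subrepresentation with that highest weight
\cite[\S20]{Humphreys}.

\item[(d)] $d_\lambda=\prod_{a<b}(\lambda_a-\lambda_b+b-a)/(b-a)$
\cite[\S24.3]{Humphreys}.
\end{enumerate}

\subsection{Two letters and the 3-sphere}\label{s:two}

We begin with an informal look at $k=2$; the proof does not depend on it. The
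group $\SU(2)$ is the sphere $t^2+y_1^2+y_2^2+y_3^2=1$, with $\frac12\Tr g=t$
and $g_{11}=t+iy_3$. If $j=\lambda_1-\lambda_2$, then \eqref{e:idea} reads
$$p_\lambda=(j+1)^2\int_{S^3}t^N(t-iy_3)^j\,dg.$$
The factor $t^N$ concentrates the integral at the two poles, which contribute
equally. Near $t=1$ the integrand is close to $e^{-N|y|^2/2}e^{-ijy_3}$. Since
the sphere has volume $2\pi^2$, we expect that
$$p_\lambda\approx\sqrt{8/\pi}\;N^{-3/2}(j+1)^2e^{-j^2/2N}.$$
This is the law of the length of a Gaussian vector in three dimensions, which
is also the law of the eigenvalue gap of a $2\times2$ GUE matrix.

\subsection{Any number of letters}\label{s:any}

Let $\rho=\frac1k\Tr$, and let $E=i\cdot\mathfrak{su}(k)$ be the space of
traceless Hermitian matrices, with the Euclidean norm $|X|^2=\rho(X^2)$. Its
dimension is
$$D=r+2s,\qquad\text{where}\quad r=k-1,\quad s=k(k-1)/2.$$
We regard a real vector $\lambda$ as the linear functional
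$\lambda(X)=\sum_a\lambda_aX_{aa}$ on $E$, and we write $|\lambda|$ for its dual
norm. A shape and its centered version give the same functional, with
$$|\lambda|^2=k\sum_a\hlambda_a^2.$$
Implied constants depend only on $k$.

The unit vector $v_a=e_1\wedge\dots\wedge e_a\in\bigwedge^aV$ is a highest
weight vector of weight $\omega_a(X)=X_{11}+\dots+X_{aa}$. Its matrix
coefficient $\psi_a(g)=\langle v_a|g|v_a\rangle$ is the $a$th leading principal
minor. As a functional, $\lambda=\sum_{a=1}^rm_a\omega_a$ with
$m_a=\lambda_a-\lambda_{a+1}\ge0$. Hence
$v_\lambda=\bigotimes_av_a^{\otimes m_a}$ is a highest weight vector of weight
$\lambda$, and by (c) it generates a copy of $V_\lambda$. Its matrix
coefficient is
\begin{equation}\label{e:product}
\psi_\lambda(g)=\langle v_\lambda|g|v_\lambda\rangle
=\prod_{a=1}^r\psi_a(g)^{m_a}.
\end{equation}

The case $H=0$ of the next lemma is \eqref{e:idea}. The extra parameter will
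take care of the shapes that are far from the mean.

\begin{lemma}\label{l:integral}
For every diagonal $H\in E$,
$$e^{\lambda(H)}\,\frac{p_\lambda}{d_\lambda^2}
=\int_G\rho(e^Hg)^N\,\overline{\psi_\lambda(g)}\,dg.$$
\end{lemma}

\begin{proof}
By (b), the operator
$d_\lambda\int_G\overline{\psi_\lambda(g)}\,g^{\otimes N}dg$ projects
$V^{\otimes N}$ onto the space of highest weight vectors of weight $\lambda$.
This space has dimension $f_\lambda$, and $(e^H)^{\otimes N}$ acts on it by
$e^{\lambda(H)}$. Multiply the projection by $(e^H)^{\otimes N}$, take the
trace, and divide by $d_\lambda k^N$.
\end{proof}

\begin{lemma}\label{l:wave}
For all $Y\in E$ and all shapes $\lambda$,
$$\psi_\lambda(e^{iY})=e^{i\lambda(Y)}+O(|\lambda||Y|^2).$$
\end{lemma}

\begin{proof}
The numbers $\psi_a(e^{iY})$ and $e^{i\omega_a(Y)}$ lie in the closed unit
disk, and both equal $1+i\omega_a(Y)+O(|Y|^2)$. For numbers in that disk,
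$|\prod z_t-\prod w_t|\le\sum|z_t-w_t|$. Apply this to the product
\eqref{e:product}, which has $\sum_am_a=O(|\lambda|)$ factors.
\end{proof}

\section{The Gaussian limit}\label{s:limit}

From now on $N$ is large, and
$$\eps=N^{-1/2},\qquad x=\eps\hlambda.$$

\begin{theorem}\label{th:gauss}
There is a constant $C_1>0$ such that, uniformly over all shapes,
$$\frac{p_\lambda}{d_\lambda^2}
=C_1\eps^D\Bigl(e^{-|x|^2/2}+O\bigl(\eps(1+|x|)e^{-|x|}\bigr)\Bigr).$$
\end{theorem}

\begin{proof}
Since $\rho$ vanishes on $E$, Taylor's theorem gives, for small $H,Y\in E$,
\begin{equation}\label{e:taylor}
\rho(e^He^{iY})=e^{Q(H,Y)+R},\qquad |R|\le K(|H|^3+|Y|^3),
\end{equation}
where $K$ is a constant and
$$Q(H,Y)=\tfrac12|H|^2+i\rho(HY)-\tfrac12|Y|^2.$$
Let $Z$ be the finite group of scalar matrices in $G$. Fix $\eta>0$ so small
that \eqref{e:taylor} holds for $|H|,|Y|\le\eta$, that $K\eta\le\frac14$, and
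that $U=\{e^{iY}:|Y|<\eta\}$ is a coordinate chart whose translates by $Z$ are
disjoint. In this chart $dg=J(Y)\,dY$, where $J(0)>0$ and $J(Y)=J(0)+O(|Y|)$.

Choose a diagonal $H\in E$ with $|H|=1$ and $x(H)=|x|$. By
Lemma~\ref{l:integral},
\begin{equation}\label{e:tilt}
e^{|x|}\,\frac{p_\lambda}{d_\lambda^2}
=\int_G\rho(e^{\eps H}g)^N\,\overline{\psi_\lambda(g)}\,dg.
\end{equation}
A unitary matrix has $|\rho(g)|<1$ unless it is scalar. So on the compact set
$G\setminus ZU$ we have $|\rho(e^{\eps H}g)|\le|\rho(g)|+O(\eps)\le\theta$ for
some constant $\theta<1$. Since $|\psi_\lambda|\le1$, this set contributes at
most $\theta^N=O(\eps^{D+1})$. The sets $zU$ with $z\in Z$ contribute equally,
because $z$ acts by the same scalar on $V_\lambda$ as on $V^{\otimes N}$.

On $U$, put $g=e^{i\eps X}$ with $|X|<\eta/\eps$. The remainder in
\eqref{e:taylor} at $(\eps H,\eps X)$ satisfies
$$N|R|\le K\eps(1+|X|^3)\le\tfrac14(1+|X|^2).$$
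Since $|e^w-1|\le|w|e^{|w|}$ and $|e^{Q(H,X)}|=e^{(1-|X|^2)/2}$, it follows that
$$\rho(e^{\eps H}e^{i\eps X})^N=e^{Q(H,X)}+O\bigl(\eps e^{-|X|^2/5}\bigr).$$
The rest of the integrand is bounded, and by Lemma~\ref{l:wave} it is
$$\overline{\psi_\lambda(e^{i\eps X})}\,J(\eps X)
=J(0)\,e^{-ix(X)}+O\bigl(\eps|X|+\eps|x||X|^2\bigr).$$
Multiply these two estimates and integrate. Extending the integral of the main
term to all of $E$ makes an exponentially small change, so \eqref{e:tilt}
becomes
$$e^{|x|}\,\frac{p_\lambda}{d_\lambda^2}=|Z|\,J(0)\,\eps^D
\Bigl(\int_Ee^{Q(H,X)-ix(X)}\,dX+O\bigl(\eps(1+|x|)\bigr)\Bigr).$$
The Gaussian integral equals $(2\pi)^{D/2}e^{x(H)-|x|^2/2}$. Now divide by
$e^{x(H)}=e^{|x|}$.
\end{proof}

Let $\mC$ be the cone of vectors $x_1\ge\dots\ge x_k$ with sum $0$, equipped
with the measure $dx=dx_1\cdots dx_{k-1}$. Define
$$\Delta(x)=\prod_{a<b}(x_a-x_b),\qquad \phi(x)=C\,\Delta(x)^2e^{-|x|^2/2},$$
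where $C$ makes $\phi$ a probability density on $\mC$.

\begin{corollary}\label{co:main}
Uniformly over all shapes $\lambda$,
$$N^{r/2}p_\lambda=\phi(x)+O\bigl(N^{-1/2}e^{-|x|/2}\bigr).$$
\end{corollary}

\begin{proof}
By (d), $\eps^{2s}d_\lambda^2=C_2\Delta(x)^2+O(\eps(1+|x|)^{2s})$ for a
constant $C_2>0$. Since $D=r+2s$, Theorem~\ref{th:gauss} gives the stated
estimate with $C_1C_2$ in place of $C$. The points $x$ are exactly the points
of $\mC$ in a translate of a lattice $\eps L$, where $L$ has covolume $1$. The
estimate therefore turns expectations into Riemann sums with exponentially
decaying terms, and
\begin{equation}\label{e:riemann}
\sum_\lambda p_\lambda F(x)\longrightarrow
C_1C_2\int_\mC F(x)\,\Delta(x)^2e^{-|x|^2/2}\,dx
\end{equation}
for every bounded continuous $F$. Taking $F=1$ shows that $C_1C_2=C$.
\end{proof}

The function $\phi$ is the familiar density of the traceless GUE spectrum, so
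this proves Theorem~\ref{th:main}.

\subsection{Where is the matrix?}\label{s:matrix}

There is no need to quote the GUE eigenvalue density, because it follows from
what we have just done. For $g\in G$, the average of $ugu^{-1}$ over $u\in G$
acts on $V_\lambda$ as a scalar, by Schur's lemma. Evaluating this scalar on
$v_\lambda$ and taking the normalized trace on $V^{\otimes N}$, we get
$$\rho(g)^N=\sum_\lambda p_\lambda\int_G\psi_\lambda(ugu^{-1})\,du.$$
Put $g=e^{i\eps X}$ for a fixed $X\in E$. The left side tends to $e^{-|X|^2/2}$
by \eqref{e:taylor}. On the right side, Lemma~\ref{l:wave} replaces the
integrand by $e^{ix(uXu^{-1})}$. The total error is
$O(\eps|X|^2\sum_\lambda p_\lambda|x|)$, which tends to $0$ by
Corollary~\ref{co:main}. Thus \eqref{e:riemann} gives
\begin{equation}\label{e:char}
e^{-|X|^2/2}=\int_\mC\int_Ge^{ix(uXu^{-1})}\,du\;\phi(x)\,dx.
\end{equation}
Now choose $x$ with density $\phi$ and an independent Haar-random $u$, and let
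$M=u^{-1}\diag(x)u$. Equation~\eqref{e:char} says that $e^{i\Tr MX}$ has
expectation $e^{-\Tr X^2/2k}$. Hence $M$ is a traceless GUE matrix, and its
ordered spectrum is $x$.

\subsection{How small is the error?}\label{s:error}

Typical shapes have probability of order $N^{-(k-1)/2}$. Local convergence
means a uniform error $o(N^{-(k-1)/2})$, and Corollary~\ref{co:main} gives
$O(N^{-k/2})$. The statement printed in \cite[Cor.~5]{Kuperberg} has the
prefactor $N^{k/2}$, which would require an error $o(N^{-k/2})$. That exponent
has to be read as $(k-1)/2$, because our rate is already sharp for two letters.

To see this, let $j=\lambda_1-\lambda_2$, $y=\eps j$, and
$h(y)=\sqrt{8/\pi}\,y^2e^{-y^2/2}$. The ballot formula and Stirling's
approximation, which we use only for this remark, give
$$p_\lambda=\frac{(j+1)^2}{2^N(N+1)}\binom{N+1}{\lambda_2}
=\eps h(y+\eps)+O(\eps^3)=\eps h(y)+\eps^2h'(y)+O(\eps^3)$$
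for bounded $y$. Since $h'/h$ is not constant, no multiple of $h(y)$
approximates $p_\lambda$ uniformly to within $o(\eps^2)=o(N^{-k/2})$, even if
the multiple depends on $N$.

\section{Other representations}\label{s:general}

Let $\mg$ be a compact simple Lie algebra of rank $r$, with Cartan subalgebra
$\mh$, positive roots $\Phi_+$, and closed dominant chamber $\mC$. Let $G$ be
the corresponding simply connected compact group, and let $W$ be a non-trivial,
finite-dimensional, unitary representation, possibly reducible. If $f_\lambda$
is the multiplicity of $V_\lambda$ in $W^{\otimes N}$, then
$$p_\lambda=\frac{f_\lambda d_\lambda}{(\dim W)^N}$$
is a probability distribution on dominant weights. It is also the law of the
shape of a random word in an alphabet of Littelmann paths
\cite[\S3]{Kuperberg}.

Let $\rho$ be the normalized trace on $W$ and let $E=i\cdot\mg$. Since $\mg$ is
simple, it acts faithfully on $W$ by traceless operators. So $\rho$ vanishes on
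$E$, and $|X|^2=\rho(X^2)$ defines a Euclidean norm. We extend weights from
$i\cdot\mh$ to $E$ by zero on the orthogonal complement, and we give them the
dual inner product.

Let $Z$ consist of the elements of $G$ that act on $W$ as scalars. It is a
closed normal subgroup with Lie algebra $0$, hence finite and central. The
weights that are trivial on $Z$ form a lattice $L$ of rank $r$. If $\mu$ is any
weight of $W$, then $Z$ acts by the same character on $V_\lambda$ and on
$W^{\otimes N}$ exactly when $\lambda\in N\mu+L$. In particular $p_\lambda=0$
outside of this coset. Normalize Lebesgue measure on $\mC$ so that $L$ has
covolume $1$, and let $\phi_W$ be the probability density
$$\phi_W(x)=C\prod_{\alpha\in\Phi_+}(\alpha,x)^2\;e^{-|x|^2/2}.$$

\begin{theorem}[Biane, Kuperberg]\label{th:general}
Uniformly over all dominant weights $\lambda\in N\mu+L$, with
$x=\lambda/\sqrt N$,
$$N^{r/2}p_\lambda=\phi_W(x)+O\bigl(N^{-1/2}e^{-|x|/2}\bigr),$$
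where the implied constant depends only on $\mg$ and $W$. Moreover, $\phi_W$ is
the density of the point at which the coadjoint orbit of a standard Gaussian
vector in $E^*$ meets $\mC$.
\end{theorem}

This is \cite[Th.~6]{Kuperberg} with an error term. The prefactor printed there
as $r^{N/2}$ stands for $N^{r/2}$, and we have made the necessary restriction
to a coset explicit.

\begin{proof}
Facts (b) and (c) hold for $G$. Let $\omega_1,\dots,\omega_r$ be the
fundamental weights, and let $v_a\in V_{\omega_a}$ be a unit highest weight
vector. Then $\langle v_a|Y|v_a\rangle=\omega_a(Y)$ for all $Y\in E$, because
root vectors are orthogonal to $\mh$ and move $v_a$ to other weight spaces.
Write $\lambda=\sum_am_a\omega_a$ and define $\psi_\lambda$ by
\eqref{e:product}. The proofs of Lemma~\ref{l:integral}, Lemma~\ref{l:wave},
and Theorem~\ref{th:gauss} now apply as written, with $W$ for $V$, $\dim W$ for
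$k$, $D=\dim\mg$, and ``in $i\cdot\mh$'' for ``diagonal''.

Fact (d) becomes
$d_\lambda=\prod_{\alpha\in\Phi_+}(\alpha,\lambda+\delta)/(\alpha,\delta)$,
where $\delta$ is half the sum of the positive roots
\cite[\S24.3]{Humphreys}. With $s=|\Phi_+|$ we still have $D=r+2s$. So the
proof of Corollary~\ref{co:main}, with
$\Delta(x)=\prod_{\alpha\in\Phi_+}(\alpha,x)$, gives the estimate. Finally,
\eqref{e:char} follows as before. It says that if $x$ has density $\phi_W$ and
$u$ is independent and Haar-random, then the functional $X\mapsto x(uXu^{-1})$
is a standard Gaussian vector in $E^*$. Its orbit meets $\mC$ at $x$.
\end{proof}

\subsection{Limits of the method}

We used the independence of the letters to write the trace in
Lemma~\ref{l:integral} as an $N$th power, so the argument does not address the
Markov random words of \cite[\S3.1]{Kuperberg}. Our constants also depend on
the group. Identity~\eqref{e:idea} is exact for every $k$ and $N$, but we do
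not know whether it can be estimated usefully when the alphabet grows with the
word.

\end{document}
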